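\documentclass{amsart}
\usepackage{amssymb,mathtools}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}
\title[Spectra and infinite Coxeter groups]
{Determinantal hypersurfaces and representations of infinite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a Coxeter group of finite rank, let $T$ consist of the identity and the Coxeter generators, and let $D(T,\rho)$ be the determinantal hypersurface of $T$ in a finite dimensional representation $\rho$. For finite $G$ it is known that $D(T,\rho)$ determines $\rho$. We decide whether this holds for semisimple representations of every Coxeter group without components of the three types $\tilde F_4$, $\tilde E_7$, $\tilde E_8$. It holds exactly when each infinite component has type $\tilde A_1$, $\tilde B_n$, $\tilde C_n$, $\tilde D_{2k}$ or $\tilde G_2$. In type $\tilde D_{2k+1}$ the hypersurface determines precisely $\rho\oplus\rho^*$. We also show that irreducible representations of the finite groups of types $A$, $B$, $D$ have reduced and irreducible hypersurfaces.
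\end{abstract}

\maketitle

\section{Introduction}

Operators $A_0,\dots,A_n$ on a finite dimensional complex space define a \textbf{determinantal hypersurface}
\[
\det[x_0A_0+\dots+x_nA_n]=0,
\]
which we regard as a divisor on $\C\mathbb P^n$. It is the finite dimensional case of Yang's projective joint spectrum \cite{Y}. When the operators are the images of a subset $T$ of a group $G$ under a representation $\rho$, it is denoted $D(T,\rho)$. All representations in this paper are complex and finite dimensional.

If $G$ is finite and $T=G$, Frobenius' theory of the group determinant says that inequivalent irreducible representations give distinct prime divisors. For smaller generating sets this can fail \cite{KV}. \v{C}u\v{c}kovi\'c, Stessin and Tchernev \cite{CST} asked when $D(T,\rho)$ determines $\rho$, and when it is prime for irreducible $\rho$. They studied the case where $G$ has Coxeter generators $g_1,\dots,g_n$ and
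\[
T=\{1,g_1,\dots,g_n\}.
\]
We keep this choice of $T$ throughout. They proved that $D(T,\rho)$ determines $\rho$ for the finite groups of types $A$, $B$, $D$, $I$, and for unitary representations of the infinite dihedral group $\tilde A_1$. Liu and Wang \cite{LW} extended this to all finite Coxeter groups, with a computer calculation in the exceptional types.

The known results for other infinite groups use larger sets than $T$. A set containing translations determines characters of $\tilde C_2$ by \cite[Section 9]{CST}. Peebles and Stessin \cite{PS} construct such sets for $\tilde A_n$ and for finitely generated virtually abelian groups, and they describe an earlier construction for $\tilde B_n,\tilde C_n,\tilde D_n$.

Our main result says when the Coxeter generators alone suffice. Since $D(T,\rho)$ sees only composition factors, one has to assume that $\rho$ is semisimple.

\begin{theorem}\label{T:main}
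Let $G$ be a Coxeter group of finite rank.
\begin{enumerate}
\item Suppose that each connected component of $G$ is finite or has type $\tilde A_1$, $\tilde B_n$, $\tilde C_n$, $\tilde D_{2k}$ or $\tilde G_2$. Then semisimple representations with $D(T,\rho_1)=D(T,\rho_2)$ are equivalent.
\item Suppose that some component has type $\tilde A_n$ $(n\ge2)$, $\tilde D_{2k+1}$ or $\tilde E_6$, or is neither finite nor affine. Then there are inequivalent unitary representations with $D(T,\rho_1)=D(T,\rho_2)$.
\item If $G$ has type $\tilde D_{2k+1}$, $k\ge2$, then semisimple representations satisfy $D(T,\rho_1)=D(T,\rho_2)$ if and only if $\rho_1\oplus\rho_1^*\cong\rho_2\oplus\rho_2^*$.
\end{enumerate}
\end{theorem}

Exactly three connected Coxeter groups are not covered, namely $\tilde F_4$, $\tilde E_7$ and $\tilde E_8$. We expect them to belong to case (1), but we have not proved this.

Our second result answers the irreducibility question of \cite{CST} in the classical types.

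\begin{theorem}\label{T:irr}
Let $G$ be finite of type $A$, $B$ or $D$. If $\rho$ is irreducible, then $D(T,\rho)$ is reduced and irreducible. Hence, for arbitrary $\rho$, the components of $D(T,\rho)$ correspond bijectively to the irreducible constituents of $\rho$, with the same multiplicities.
\end{theorem}

The arguments of \cite{CST,LW} recover a character one conjugacy class at a time, by counting letters in words. We follow that method only for $\tilde G_2$. For the other affine groups we give the variables widely different orders of magnitude, a device familiar from random spin chains \cite{MDH}. This isolates one simple eigenvalue, and we read the representation from its expansion.

The paper is organized as follows. Section~\ref{S:prelim} collects preliminaries, and Section~\ref{S:dual} proves Theorem~\ref{T:main}(2). Section~\ref{S:finite} proves Theorem~\ref{T:irr}. The distinguished eigenvalue is constructed in Section~\ref{S:wreath}. Sections~\ref{S:row} and~\ref{S:sep} lead to the key Separation Theorem, and Section~\ref{S:half} adds what is needed for $\tilde D_{2k}$. Section~\ref{S:proof} proves Theorem~\ref{T:main}, except for the case $\tilde G_2$, which occupies Section~\ref{S:G2}.

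\section{Preliminaries}\label{S:prelim}

Put $H=\sum x_ig_i$. A finite complex combination $f=\sum c_\rho\chi_\rho$ of irreducible characters is \emph{null} if $f(H^k)=0$ for all $k\ge0$ and all $x$. By the Vandermonde determinant, this means that
\begin{equation}\label{E:null}
\sum c_\rho\cdot\bigl(\text{multiplicity of $z$ as an eigenvalue of }\rho(H)\bigr)=0
\end{equation}
for all $z,x$ in any extension field of $\C$. Equivalently, $\sum c_\rho D(T,\rho)=0$.

Call $G$ \emph{rigid} if only $f=0$ is null. Divisors are dependent over $\C$ exactly when they are dependent over $\mathbb Z$, so rigidity is equivalent to the conclusion of Theorem~\ref{T:main}(1). It is also equivalent to linear independence of the functions $\chi_\rho(e^H)$. For a direct product these functions are products of functions in disjoint variables. Thus \emph{a product of rigid groups is rigid}.

\begin{theorem}[\cite{CST}, \cite{LW}]\label{T:known}
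Finite Coxeter groups are rigid.
\end{theorem}

We need \cite{LW} only to allow exceptional finite components in Theorem~\ref{T:main}.

Next we recall some perturbation theory, see \cite{K}. Let $\mathcal O$ be a ring of formal power series over a field containing $\C$. Let $A$ be a diagonalizable complex matrix, $P$ its spectral projection for a number $\theta$, and $B$ a matrix over $\mathcal O$. The \emph{compression} of $B$ is $PBP$, acting on the image of $P$. By the Schur complement formula, $\det(u\theta+\zeta-uA-B)$ is a power of $u$, times a unit of $\mathcal O[\zeta][[u^{-1}]]$, times $\det(\zeta-K(\zeta))$, where
\begin{equation}\label{E:schur}
K(\zeta)=\sum_{j\ge0}PB(RB)^jP,\qquad R=(1-P)\bigl(\zeta+u(\theta-A)\bigr)^{-1}.
\end{equation}
Together with Hensel's lemma this gives the following.

\begin{lemma}\label{L:pert}
If $u\theta+\zeta$ is an eigenvalue of $uA+B$ with $\zeta\in\mathcal O[[u^{-1}]]$, then $\zeta|_{u=\infty}$ is an eigenvalue of the compression of $B$. An eigenvalue in $\mathcal O$ of the compression which is simple modulo the maximal ideal comes from exactly one such $\zeta$. In that case $u\theta+\zeta$ is simple, also modulo that ideal.
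\end{lemma}

Our operators will be symmetric for a nondegenerate symmetric bilinear form. If $\phi$ is an eigenvector for a simple eigenvalue, we write $\langle X\rangle=\langle\phi,X\phi\rangle/\langle\phi,\phi\rangle$. This is the derivative of the eigenvalue in the direction $X$.

\section{The obstruction from duality}\label{S:dual}

The $g_i$ are involutions, so $\rho^*(H)$ is the transpose of $\rho(H)$. Hence
\begin{equation}\label{E:dual}
D(T,\rho^*)=D(T,\rho).
\end{equation}

\begin{lemma}\label{L:dual}
Let $N$ be a normal subgroup of finite index in $G$. If no element of $G$ acts as $-1$ on $\Hom(N,\R)$, then $G$ has a unitary representation with $\rho\not\cong\rho^*$.
\end{lemma}

\begin{proof}
Avoiding finitely many proper subspaces, choose $\xi\in\Hom(N,\R)$ with $g\xi\ne-\xi$ for all $g\in G$. For suitable real $t$, the character $\chi=e^{it\xi}$ is not conjugate to $\bar\chi$. The restriction to $N$ of $\operatorname{Ind}_N^G\chi$ then contains $\chi$ but not $\bar\chi$.
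\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(2)]
We may assume that $G$ is connected. By \eqref{E:dual} it suffices to find $N$ as in Lemma~\ref{L:dual}. In the affine types listed, the finite Weyl group does not contain $-1$, and we take the translation subgroup.

Otherwise $G$ is infinite and not affine. By Margulis and Vinberg \cite{MV}, a subgroup $M$ of finite index maps onto a nonabelian free group $F$. We may take $M$ normal. Let $A$ be the abelianization of $M$ modulo torsion, and let $N$ be the kernel of $M\to A/3A$. The image $F'$ of $N$ is a proper normal subgroup of finite index in $F$, so it has larger rank than $F$. The $F$-invariant part of $\Hom(F',\R)$ is $\Hom(F,\R)$. Hence $M$ acts nontrivially on $\Hom(N,\R)$.

Suppose $g$ acts as $-1$ on $\Hom(N,\R)$. This space contains $\Hom(M,\R)$, so $g$ inverts $M/N$. As $-1$ is central, each $h\in M$ acts on $\Hom(N,\R)$ in the same way as $h^{-1}$. But $h^3\in N$, so $h$ acts trivially, a contradiction.
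\end{proof}

\section{Hypersurfaces of finite classical groups}\label{S:finite}

Let $B_n$ be the group of signed permutations, with sign changes $b_1,\dots,b_n$ and generators $s_0=b_1$, $s_i=(i,i+1)$. Put $\Pi_i^\pm=(1\pm b_i)/2$. The irreducible modules $S^\lambda$ are indexed by bipartitions $\lambda=(\lambda^+,\lambda^-)$ of $n$, see \cite{GP}. In Young's orthogonal form, $S^\lambda$ has a basis $v_t$ indexed by standard tableaux. The element $b_i$ acts on $v_t$ by the sign of the component containing $i$, and
\begin{equation}\label{E:young}
s_iv_t=\theta_i(t)\,v_t+\sqrt{1-\theta_i(t)^2}\;v_{s_it}\qquad(i\ge1).
\end{equation}
Here $\theta_i(t)=0$ if $i$ and $i+1$ lie in different components. Otherwise $1/\theta_i(t)$ is the content of $i+1$ minus the content of $i$.

Let $\cP_\lambda$ be the characteristic polynomial of $\sum_{i\ge0}x_is_i$ on $S^\lambda$. If $\lambda^+\neq\emptyset$, let $\cP^\flat_\lambda$ be that of the compression of $\sum_{i\ge1}x_is_i$ to $\Pi_1^+S^\lambda$.

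\begin{proposition}\label{P:irr}
For each $n$, the $\cP_\lambda$ are irreducible and pairwise distinct. So are the $\cP^\flat_\lambda$.
\end{proposition}

\begin{proof}
We treat both families by induction, writing $\cP$ for either. In the second family only bipartitions with nonempty first component are allowed. For $n\le1$, and for $n=2$ in the second family, the polynomials are distinct linear forms. In the other cases
\begin{equation}\label{E:branch}
\cP_\lambda|_{x_{n-1}=0}=\prod_\kappa\cP_\kappa,
\end{equation}
where $\kappa$ runs over the \emph{predecessors} of $\lambda$, obtained by deleting a box.

Distinct bipartitions share at most one predecessor. So if they have the same polynomial, each has a single predecessor, and it is the same one. Then they differ by replacing a component $(2)$ with $(1,1)$, the other component being empty or, in the second family, $\lambda^+=(1)$. But such pairs have distinct linear polynomials.

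Suppose $\cP_\lambda=QQ'$ nontrivially. By \eqref{E:branch} there are predecessors $\kappa\ne\kappa'$ whose polynomials divide the specializations of $Q$ and $Q'$ respectively. Put $(u,v)=(x_{n-2},x_{n-1})$ and give the other $x_i$ generic real values. A root of $\cP_{\kappa\cap\kappa'}$ has multiplicity exactly two in $\cP_\lambda$ at $u=v=0$. It is a simple root of $Q$ and of $Q'$, so the two nearby eigenvalues are analytic in $(u,v)$.

Choose a real analytic orthonormal basis of their joint spectral subspace whose vectors lie in $S^\kappa$ and $S^{\kappa'}$ when $v=0$. In this basis the operator is a scalar plus $\left(\begin{smallmatrix}A&B\\B&-A\end{smallmatrix}\right)$, with $A(0,0)=0$. By \eqref{E:young}, $B$ is $v$ times a unit. Also $A(u,0)\not\equiv0$, since $\cP_\kappa$ and $\cP_{\kappa'}$ are coprime. Thus $A+iB$ and $A-iB$ are coprime germs which vanish at the origin and have nonzero linear parts. So $A^2+B^2$ is not a square. But $4(A^2+B^2)$ is the square of the difference of the two eigenvalues, a contradiction.
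\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:irr}]
Proposition~\ref{P:irr} covers type $B$, and also type $A$ through $\cP^\flat_{(\lambda^+,\emptyset)}$.

The group $D_n$ has generators $b_1s_1b_1,s_1,\dots,s_{n-1}$. Write $\bar\lambda=(\lambda^-,\lambda^+)$. The irreducible modules are the $S^\lambda$ with $\lambda\ne\bar\lambda$, and the two halves of each $S^\lambda$ with $\lambda=\bar\lambda$. Give both of the first two generators the coefficient $x_1/2$. The pencil then commutes with $b_1$, and its polynomial on $S^\lambda$ is $\cP^\flat_\lambda\cP^\flat_{\bar\lambda}$, an undefined factor being omitted. So the specialized polynomial is irreducible for the halves, and also when $\lambda$ has an empty component.

In the remaining case we use induction, starting from $D_3=A_3$. For $n\ge4$, the bipartition $\lambda$ has a predecessor $\kappa\ne\bar\kappa$ with both components nonempty. In a nontrivial factorization, the two factors specialize to $\cP^\flat_\lambda$ and $\cP^\flat_{\bar\lambda}$. At $x_{n-1}=0$ one factor is divisible by the irreducible polynomial of the $D_{n-1}$-module $S^\kappa$. By \eqref{E:branch}, both $\kappa$ and $\bar\kappa$ are then predecessors of $\lambda$. So $\lambda=\kappa\cup\bar\kappa=\bar\lambda$, a contradiction.

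The last assertion of the theorem now follows from rigidity.
\end{proof}

\section{Wreath products and leading eigenvalues}\label{S:wreath}

Let $I(\infty)=\langle a,b\mid a^2=b^2=1\rangle$ and $\Gamma_n=I(\infty)\wr S_n\supset B_n$. For $d\in I(\infty)$, let $d_i$ be its copy at the \emph{site} $i$. Put $s'=a_ns_{n-1}a_n$. Let $\sgn_a$ be the character equal to $-1$ on the $a_i$ and trivial on the $b_i$ and on $S_n$. Define $\sgn_b$ likewise. We use the standard realizations
\begin{align*}
\tilde C_n&=\Gamma_n=\langle s_0,\dots,s_{n-1},a_n\rangle &&(n\ge1,\ \tilde C_1=\tilde A_1),\\
\tilde B_n&=\ker\sgn_a=\langle s_0,\dots,s_{n-1},s'\rangle &&(n\ge3),\\
\tilde D_n&=\ker\sgn_a\cap\ker\sgn_b=\langle b_1s_1b_1,s_1,\dots,s_{n-1},s'\rangle &&(n\ge4).
\end{align*}
Write $\rho^a=\rho\otimes\sgn_a$ and $\rho^{ab}=\rho\otimes\sgn_a\sgn_b$.

The irreducible representations $V$ of $I(\infty)$ are four characters and the representations
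\[
b=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
a=\begin{pmatrix}c&\sqrt{1-c^2}\\ \sqrt{1-c^2}&-c\end{pmatrix},\qquad c\in\C\setminus\{\pm1\}.
\]
By Clifford theory, those of $\Gamma_n$ are
\[
\rho_\mu=\operatorname{Ind}\bigotimes_V\bigl(V^{\otimes|\mu(V)|}\otimes S^{\mu(V)}\bigr),
\]
where the $\mu(V)$ are partitions of total size $n$. Each $\rho_\mu$ inherits an invariant nondegenerate symmetric bilinear form.

Fix $\rho=\rho_\mu$ and a sign $\eta$. Let $e_i\in\C[B_i]$ be the idempotent of the character which is trivial on $S_i$ and sends $b_1$ to $\eta$. Then
\begin{equation}\label{E:ese}
e_is_ie_i=\frac{(i+1)e_{i+1}-e_i\Pi^\eta_{i+1}}{i}\qquad(i\ge1).
\end{equation}
For each $V$ in which $b$ has eigenvalue $\eta$, take the diagonal entry of $a$ at that eigenvector and repeat it $\mu_1(V)$ times. This gives a multiset $c_1,\dots,c_r$ of \emph{labels}, whose size we denote $r=r_\eta(\rho)$. Deleting the first rows of these $\mu(V)$ gives a representation $\bar\rho$ of the group $\bar\Gamma\cong\Gamma_{n-r}$ on the sites $r+1,\dots,n$. A label determines its $V$, so the labels and $\bar\rho$ determine $\rho$. Passing to $\rho^a$ negates the labels. For $r\geq1$ put
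\[
m_k=\frac1r\sum_iT_k(c_i),
\]
where $T_k$ is the Tchebyshev polynomial of the first kind. Given $r$, these numbers determine the labels.

\begin{lemma}\label{L:row}
Let $r\ge1$. Then $e_r\rho\cong\bar\rho$, and $e_{r+1}\rho=0$ if $r<n$. If the reduced word of $d\in I(\infty)$ has $k$ letters $a$, then $d_r$ compresses on $e_r\rho$ to the scalar $\pm m_k$, with sign depending only on $d$ and $\eta$.
\end{lemma}

\begin{proof}
The restriction of $\rho_\mu$ to $\Gamma_i\times\Gamma_{n-i}$ is $\bigoplus_\nu\rho_\nu\otimes\rho_{\mu/\nu}$. By Frobenius reciprocity, $e_i\rho_\nu=0$ unless each nonempty $\nu(V)$ is a row and $\eta$ occurs in $V$. In that case $e_i\rho_\nu$ is the line spanned by a symmetrized tensor product of $\eta$-eigenvectors. Pieri's rule gives the first assertion. The diagonal entry of $d$ at an $\eta$-eigenvector with label $c$ is $\pm T_k(c)$, and averaging gives the second.
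\end{proof}

\begin{definition}
Choose $\eta_1$ with $r_1=r_{\eta_1}(\rho)\ge r_{-\eta_1}(\rho)$, pass to $\bar\rho$, and repeat until no sites remain. The resulting sequence of \emph{rows} $(\eta_1,r_1),(\eta_2,r_2),\dots$ is a \emph{shape} of $\rho$.
\end{definition}

Fix a shape, write $(\eta,r)=(\eta_1,r_1)$, and from now on put
\[
H=x_0s_0+\dots+x_{n-1}s_{n-1}+ys'+wa_n.
\]
Define $\rho=U_0\supseteq\dots\supseteq U_n$ by $U_i=e_i\rho$ for $i\le r$, continuing with the corresponding chain of $\bar\rho=U_r$. Then $\dim U_n=1$. By \eqref{E:ese}, $s_r$ compresses on $U_r$ to $-\Pi^\eta_{r+1}/r$. It follows that each $U_{i+1}$ is an eigenspace of the compression of $s_i$ to $U_i$, with an eigenvalue $\theta_i$ depending only on the shape.

Let $H^{(i)}$ be the compression of $H-\sum_{j<i}x_js_j$ to $U_i$. Put $\Bbbk_n=\C$ and $\Bbbk_i=\Bbbk_{i+1}((x_i^{-1}))$. Starting from the scalar $H^{(n)}$, Lemma~\ref{L:pert} gives simple eigenvalues $E^{(i)}\in\Bbbk_i[[y,w]]$ of $H^{(i)}$ with
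\[
E^{(i)}=\theta_ix_i+E^{(i+1)}+O(x_i^{-1}).
\]
Each of them determines all later ones. We call $E_\rho=E^{(0)}$ the \textbf{leading eigenvalue}, and we write $E_\rho^\flat=E^{(1)}$ and $H^\flat=H^{(1)}$. Note that $E_{\rho^a}(y,w)=E_\rho(y,-w)$. If $r<n$, then $E^{(r)}$ is $E_{\bar\rho}$ in the variables $x_r,\dots,x_{n-1},y,w$, up to a rescaling of $x_r,y$ and an additive linear form, both depending only on the shape.

\begin{lemma}\label{L:select}
Let $\mathcal R$ be a finite nonempty set of irreducible representations of $\Gamma_n$. There is a $\rho\in\mathcal R$ with a shape such that:
\begin{enumerate}
\item $r_1$ is the maximum of $r_+$ and $r_-$ over $\mathcal R$.
\item If $E_\rho$ is an eigenvalue of $H$ on $\rho'\in\mathcal R$, then $\rho'$ has this shape and $E_{\rho'}=E_\rho$. The same holds for $E^\flat_\rho$ and $H^\flat$, and both statements hold after setting $y=0$ or $w=0$.
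\end{enumerate}
If $\rho'\cong\rho'^{ab}$ for all $\rho'\in\mathcal R$, the signs can be taken to be $+,-,+,-,\dots$.
\end{lemma}

\begin{proof}
Choose $(\eta_1,r_1)$ with $r_1$ maximal, keep the representations with $r_{\eta_1}=r_1$, delete their first rows, and repeat. Let $\rho$ be a survivor. In a discarded representation the same idempotents give $U_n=0$. So (2) follows by repeated use of Lemma~\ref{L:pert}.

If $\rho_\mu\cong\rho_\mu^{ab}$, the four characters $V$ form two pairs, each with equal partitions and opposite values of $b$. Hence $r_+=r_-$. After a row of sign $+$ is deleted we have $r_-\ge r_+$, and deleting a row of sign $-$ restores the symmetry.
\end{proof}

\section{Representations with one row}\label{S:row}

\begin{proposition}\label{P:row}
Let $\rho,\rho'$ have the same shape, consisting of one row.
\begin{enumerate}
\item If $E_\rho=E_{\rho'}$ at $w=0$, then $\rho'\cong\rho$ or $\rho'\cong\rho^a$. For $n\ge4$ the same holds with $E^\flat$.
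\item If $\rho\not\cong\rho^a$, then $\partial_wE^\flat_\rho\ne0$ at $w=0$.
\item If $\rho\cong\rho^a$, then $\partial_w^2E_\rho\ne0$ at $y=w=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Twisting by $\sgn_b$, we may assume $\eta=+$. Let $V_i$ have label $c_i$ and unit $b$-fixed vector $\psi_i$, and put $p_k=\sum c_i^k$. We compute in the module induced from $V_1\otimes\dots\otimes V_n$. Its $B_n$-fixed vectors form a line, spanned by a unit vector $\psi$ which generates $\rho$. The coefficients of $E_\rho$ and $E^\flat_\rho$ in $y,w$ are rational functions of the $x_i$, so they may be expanded in other ways.

Let $\xi$ be a unit $B_{m-1}$-fixed vector of type $((m-1,1),\emptyset)$ or $((m-1),(1))$, and let $\mathcal L=\sum_{i<m}x_i(1-s_i)$. In these types $\mathcal L$ is the weighted Laplacian of a path, with $2x_0$ added at the first vertex in the second type. Hence $\langle\xi,\mathcal L^{-1}\xi\rangle$ equals, respectively,
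\[
F_m^+=\sum_{i=1}^{m-1}\frac{i^2}{m(m-1)x_i}\qquad\text{or}\qquad F_m^-=\frac1{2x_0}+\sum_{i=1}^{m-1}\frac1{x_i}.
\]
In (3) we have $p_1=0$, and decomposing $a_n\psi$ into these two types gives
\[
\tfrac12\partial_w^2E_\rho=\tfrac{p_2}nF_n^++\bigl(1-\tfrac{p_2}n\bigr)F_n^-\ne0.
\]
For $n=1$ we have $E^\flat_\rho=(2c_1^2-1)y+c_1w$, which proves (1) and (2). Now let $n\ge2$ and $w=0$.

\emph{Step 1: the eigenvalue $E^{(n-1)}$.}
The image of $e_{n-1}$ is $\bigoplus V_i$. On it $a_n$ acts componentwise, $a_{n-1}$ compresses to the scalar $(p_1-c_i)/(n-1)$ on $V_i$, and $s_{n-1}$ compresses according to \eqref{E:ese}. Put $x_{n-1}=n-1$ and replace $y$ by $(n-1)y$. The eigenvalue $\zeta=n-1+O(y)$ has an eigenvector $\phi=(\alpha_i\psi_i+\beta_ia\psi_i)_i$, where
\begin{align*}
\zeta\alpha_i&=X-\alpha_i-c_i\beta_i,& X&=\textstyle\sum(\alpha_i+c_i\beta_i),\\
\zeta\beta_i&=y(X'-c_i\alpha_i-\beta_i),& X'&=\textstyle\sum(c_i\alpha_i+\beta_i).
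\end{align*}
Normalize by $X=\zeta+1$. Give the $c_i$ weight $1$ and $y$ weight $-2$. Then $\zeta,\alpha_i,\beta_i,X'$ have weights at most $0,0,-1,1$. With $\tau=y/(\zeta(\zeta+1))$, their parts of these top weights satisfy
\begin{equation}\label{E:top}
\alpha_i=\frac{1-\tau c_iX'}{1-\tau c_i^2},\qquad X'=\sum c_i\alpha_i,\qquad \frac{n-1}{\zeta}=\sum\alpha_i-(n-1).
\end{equation}
The top parts of $\langle\phi,a_n\phi\rangle$ and $(n-1)\langle\phi,a_{n-1}a_n\phi\rangle$ are
\[
\sum c_i\alpha_i^2\qquad\text{and}\qquad\sum c_i(p_1-c_i)\alpha_i^2.
\]

Let $2j+1$ be the least odd index with $p_{2j+1}\ne0$, if there is one. The coefficient of $y^j$ in $\langle a_n\rangle$ is an odd symmetric polynomial of degree at most $2j+1$. By \eqref{E:top} its value is a nonzero multiple of $(j+1)p_{2j+1}$. This proves (2).

Let $\mathcal A_j$ be the algebra generated by the homogeneous symmetric polynomials of even degree less than $2j$. Let $\Sigma_j=\sum p_kp_l$, summed over ordered pairs of odd numbers with $k+l=2j$. Expanding \eqref{E:top} modulo $\mathcal A_j$, we find that the coefficient of $y^j$ in $\zeta$ and that of $y^{j-1}$ in $\langle a_{n-1}a_n\rangle$ are nonzero constant multiples of
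\begin{equation}\label{E:two}
p_{2j}-\Sigma_j\qquad\text{and}\qquad -jp_{2j}+jp_1p_{2j-1}+(j-1)\Sigma_j.
\end{equation}
In the second expression, the first two terms come from $\sum c_i(p_1-c_i)(1-\tau c_i^2)^{-2}$, and the last comes from $2\tau X'\sum c_i^3(1-\tau c_i^2)^{-2}$.

Assume now the hypothesis of (1), and write $\Delta$ for the difference between values at $\rho$ and at $\rho'$. It suffices to show that $\Delta$ vanishes on all even symmetric polynomials, since these determine a multiset up to sign. Put $h=p_1^2-p_2$ and $h'=p_2^2-p_4$. By \eqref{E:two}, $\Delta h=0$.

\emph{Step 2: degrees two and four.}
The vector $s'\psi=a_{n-1}a_n\psi$ is fixed by $B_{n-2}$ and $s_{n-1}$. Its nontrivial components have types
\[
((n-1,1),\emptyset),\ \ ((n-2,2),\emptyset),\ \ ((n-1),(1)),\ \ ((n-2,1),(1)),\ \ ((n-2),(2)).
\]
Let $W_1,\dots,W_5$ be their squares under the form, multiplied by $n(n-1)$. A type that does not exist has $W_i=0$. Sorting by the number of minus signs, and then averaging over $S_{n-1}$ for the last formula, we get
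\begin{gather*}
W_1+W_2=h'-\frac{h^2}{n(n-1)},\qquad W_3+W_4=2(n-1)p_2-2h',\\
W_5=n(n-1)-2(n-1)p_2+h',\\
(n-2)W_1+(n-1)W_3=2\sum(p_1-c_i)^2-\frac{2h^2}n.
\end{gather*}
Here $\sum(p_1-c_i)^2=(n-1)p_2+(n-2)h$.

If $n=2$, the coefficient of $y^2$ in $2E_\rho$ is $W_3\bigl(\frac1{x_0}+\frac1{2x_1}\bigr)+\frac{W_5}{2x_0}$. So $\Delta W_5=0$. Since $h'=h^2/2$, we get $\Delta p_2=0$, and (1) follows.

Let $n\ge3$, $u=x_{n-2}$ and $x=x_{n-1}$. The coefficient of $y^2$ in $n(n-1)E^{(n-2)}$ is
\[
\Bigl(\frac{n-2}nW_1+W_3\Bigr)\Bigl(\frac2u+\frac1{2x}\Bigr)+\Bigl(\frac{n-2}{n-1}W_2+W_5\Bigr)\frac1u+W_4F.
\]
This follows by inverting the compression of $u(1-s_{n-2})+x(1-s_{n-1})$ on the $B_{n-2}$-fixed vectors of each type, a space of dimension at most two. The function $F$ is half the sum of the entries of
\[
\begin{pmatrix}\frac{n-1}{n-2}u+x&-x\\-x&u+x\end{pmatrix}^{-1},
\]
and it has a pole along $(n-1)u+(2n-3)x=0$. Thus $\Delta$ vanishes on each of the three coefficients.

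Put $d=(n-1)\Delta p_2$. The first coefficient and the last formula for the $W_i$ give $\Delta W_3=-2d$ and $(n-2)\Delta W_1=2nd$. From $\Delta W_4=0$ we get $\Delta h'=2d$, hence $\Delta W_5=0$, hence $\Delta W_2=0$. But then $\Delta W_1=2d$, which forces $d=0$. So $\Delta p_2=\Delta p_4=0$. By the first expression in \eqref{E:two}, also $\Delta(p_1^2)=\Delta(p_1p_3)=0$. Thus $\Delta$ vanishes on $\mathcal A_3$.

\emph{Step 3: higher degrees.}
Give $x_0,\dots,x_{n-2}$ positive values and multiply them by a common large parameter $u$. Apply \eqref{E:schur} with $P=e_{n-1}$ and $B=xs_{n-1}+ys'$. The coefficient of $u^{-1}$ in $E_\rho$ is
\[
C^+F_{n-1}^++C^-F_{n-1}^-,
\]
where $C^\pm\langle\phi,\phi\rangle$ are the squares of the two nontrivial $B_{n-1}$-components of $B\phi$. For $E^\flat_\rho$ the term $1/(2x_0)$ is omitted. The two functions $F^\pm_{n-1}$ are linearly independent for $n\ge3$, and they remain so without that term for $n\ge4$. Hence $\Delta C^\pm=0$. Now
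\[
C^++C^-+(E^{(n-1)})^2=\langle B^2\rangle=x^2+y^2+2xy\langle a_{n-1}a_n\rangle,
\]
so $\Delta\langle a_{n-1}a_n\rangle=0$.

Suppose $\Delta$ vanishes on $\mathcal A_j$, with $j\ge3$. Then it vanishes on both expressions \eqref{E:two}, so
\begin{equation}\label{E:three}
\Delta p_{2j}=\Delta\Sigma_j=j\,\Delta(p_1p_{2j-1}).
\end{equation}
Let $l$ be the least odd index for which $p_l$ is nonzero at $\rho$ or $\rho'$. If $l>j$ or there is no such index, all terms of $\Sigma_j$ vanish. Otherwise only $p_lp_{2j-l}$ can contribute to $\Delta\Sigma_j$. This is clear for $l=j$. For $l<j$ we may twist $\rho'$ so that $\Delta p_l=0$, and then $\Delta p_k=0$ for all odd $k<2j-l$.

If $l=1$, then $\Delta\Sigma_j=2\Delta(p_1p_{2j-1})$, and $j\neq2$. If $l>1$, the right side of \eqref{E:three} is zero. In both cases $\Delta p_{2j}=0$, and $\Delta$ vanishes on every term of $\Sigma_j$. So it vanishes on $\mathcal A_{j+1}$, and induction completes the proof.
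\end{proof}

\section{The Separation Theorem}\label{S:sep}

\begin{theorem}[Separation Theorem]\label{T:sep}
Let $\rho,\rho'$ be irreducible representations of $\Gamma_n$ with the same shape.
\begin{enumerate}
\item If $E_\rho=E_{\rho'}$ at $y=0$, then $\rho'\cong\rho$.
\item If $E_\rho=E_{\rho'}$ at $w=0$, then $\rho'\cong\rho$ or $\rho'\cong\rho^a$. The same holds with $E^\flat$ when $n\ge4$ and $r_1\ge2$.
\item If $\rho\not\cong\rho^a$, then $\partial_wE^\flat_\rho\ne0$ at $w=0$.
\end{enumerate}
\end{theorem}

Part (3) is included for the sake of the induction. The proof depends on locating the first appearance of each $m_k$. Put $u=x_{r-1}$ and $\bar n=n-r$. Let $(\alpha_0,\beta_0)=(1-1/r,1)$ if $r\ge2$, and $(\alpha_0,\beta_0)=(\eta/4,\eta/2)$ if $r=1$. Set
\[
J=\alpha_0\Pi^\eta_{r+1}+\beta_0\Pi_{r+1}^{-\eta}.
\]

\begin{lemma}\label{L:expand}
Consider either of the following cases.
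\begin{enumerate}
\item[(C)] $y=0$. Put $L=2\bar n+1$ and $O_k=J^{(L-1)k}$, read as $1$ if $\bar n=0$.
\item[(B)] $\bar n\ge1$. Put $L=2\bar n$. Put $O_k=J^{(L-1)k}a_n^k$ if $\bar n\ge2$, and $O_k=(a_nJ+Ja_n)^k$ if $\bar n=1$.
\end{enumerate}
There is a series $Z\in\Bbbk_r[\nu_1,\nu_2,\dots][[y,w,u^{-1}]]$, depending only on the shape and on $\bar\rho$, such that
\[
E^{(r-1)}=\theta_{r-1}u+Z\quad\text{at}\quad\nu_k=u^{1-kL}m_k.
\]
Modulo $u^{-1}$, the series $Z$ is the eigenvalue, continuing $E^{(r)}$, of
\[
H^{(r)}+\sum_{k\ge1}C_k\nu_kO_k,
\]
where the $C_k$ are nonzero monomials in the $x_i,y,w$. The term $H^{(r)}$ is omitted if $\bar n=0$. If $\bar\rho\cong\bar\rho^a$, then $Z$ is invariant under $w\mapsto-w$, $\nu_k\mapsto(-1)^k\nu_k$.
\end{lemma}

\begin{proof}
Apply \eqref{E:schur} on $U_{r-1}$, with $P=e_r$ and $B=\sum_{i\ge r}x_is_i+ys'+wa_n$. In both cases $B$ involves only the sites $r,\dots,n$. By \eqref{E:ese},
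\[
R=R'-\alpha P,\qquad R'=\alpha\Pi_r^\eta+\beta\Pi_r^{-\eta},
\]
where $\alpha=(\zeta+ur/(r-1))^{-1}$ and $\beta=(\zeta+u)^{-1}$ for $r\ge2$. For $r=1$ we have $P=\Pi_1^\eta$ and $\beta=(\zeta+2\eta u)^{-1}$. Then $\alpha$ is arbitrary, and we take $\alpha=\beta/2$. Thus $u\alpha\to\alpha_0$ and $u\beta\to\beta_0$.

Consequently $K(\zeta)$ is a sum of products of blocks $PBR'B\cdots R'BP$. Expand each block into group elements. An element that moves the site $r$ lies in $\bar\Gamma s_r\bar\Gamma$. Its compression does not involve the labels, since $Ps_rP=-P\Pi^\eta_{r+1}/r$. Any other element has the form $d_r\bar g$ with $\bar g\in\bar\Gamma$, and it compresses to $\pm m_k\bar g$ by Lemma~\ref{L:row}.

Follow the tensor factor that starts at site $r$ through a block. It can be multiplied by $b$ only at site $r$. It can be multiplied by $a$ only through $a_n$ at site $n$, or through $s'$ when it crosses between $n-1$ and $n$. To produce $m_k$ it must therefore make at least $k$ round trips, each acquiring a letter $a$. The shortest such trips have $L$ letters, namely
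\[
s_r\cdots s_{n-1}a_ns_{n-1}\cdots s_r
\]
in case (C), and the two terms of
\[
s_r\cdots s_{n-2}(s_{n-1}s'+s's_{n-1})s_{n-2}\cdots s_r
\]
in case (B). Insert $R'$ between the letters. To leading order a trip then contributes a nonzero monomial times $u^{1-L}a_rO_1$. Between two trips we must take the term of $R'$ containing $b_r$, whose leading coefficient $\eta(\alpha_0-\beta_0)/2$ is nonzero.

Every two consecutive letters of $K$ are separated by a factor of order $u^{-1}$. Hence a term with factor $m_{k_1}\cdots m_{k_s}$, all $k_i\geq1$, has order at least $L\sum k_i-1$. This equals $\sum(Lk_i-1)$ only for a single block made of shortest trips. So $K$ is a power series in $u^{-1}$ and the $\nu_k$, with the stated reduction modulo $u^{-1}$. Each $\nu_k$ comes with degree at least $k$ in $y,w$, and Hensel's lemma gives $Z$. The last assertion follows by twisting all group elements by $\sgn_a$.
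\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sep}]
We use induction on $n$. Expectations are taken at the eigenvector of $E^{(r)}$. If $\bar n\ge1$, then $J$ is a nonzero scalar on $U_{r+1}$, so letting $x_r\to\infty$ shows that $\langle J^j\rangle\ne0$ for all $j$.

For (1), the equality of the series $E^{(r)}$ gives $\bar\rho\cong\bar\rho'$. So $\rho$ and $\rho'$ have the same $Z$ in case (C). If $k$ is least with $m_k\ne m_k'$, the two series $E^{(r-1)}$ differ by
\begin{equation}\label{E:diff}
u^{1-kL}\bigl((m_k-m'_k)C_k\langle O_k\rangle+O(u^{-1})\bigr),
\end{equation}
which is nonzero. Hence the labels agree.

For (2) and (3) we may assume $\bar n\ge1$, by Proposition~\ref{P:row}. We use case (B), and first check two facts at $w=0$.
\begin{enumerate}
\item[(i)] $\langle O_k\rangle\ne0$ if $k$ is even or if $\bar\rho\not\cong\bar\rho^a$.
\item[(ii)] If $\bar\rho\cong\bar\rho^a$, then the second derivative of $E^{(r)}$ is nonzero in any two directions, equal or not, chosen from $a_n,O_1,O_3,\dots$.
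\end{enumerate}

Let $\bar n\ge2$. Even $k$ has been dealt with. For odd $k$, the operator $O_k$ restricts on $U_{r+1}$ to a nonzero multiple of $a_n$. Letting $x_r\to\infty$, we obtain (i) from (3) for $\bar\rho$. If $\bar\rho$ has several rows, the same limit reduces (ii) to Proposition~\ref{P:row}(3) for the last row. If $\bar\rho$ has one row, then at $y=0$ its eigenvector $\phi$ is also an eigenvector of $J$. So $O_k\phi$ is a nonzero multiple of $a_n\phi$, and Proposition~\ref{P:row}(3) applies directly.

Let $\bar n=1$. If $\bar\rho$ is a character, then $O_1=2a_nJ\ne0$. Otherwise $\bar\rho$ is two dimensional with parameter $c$, and
\[
O_1=(\alpha_0+\beta_0)a_n+\eta(\alpha_0-\beta_0)c.
\]
If $c=0$, that is, if $\bar\rho\cong\bar\rho^a$, both facts follow as before. Suppose $c\ne0$. For an eigenvalue $z$ of $xb+y\,aba$, anticommuting with $a$ gives $\langle a\rangle=c(x+y)/z$. This is not constant, because $c^2\ne1$. As $O_k$ is a nonzero combination of $1$ and $a_n$ with constant coefficients, (i) follows.

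We prove (2). By induction, after twisting $\rho'$ we have $\bar\rho\cong\bar\rho'$. Under either hypothesis the series $E^{(r-1)}$ agree. If $\bar\rho\not\cong\bar\rho^a$, then \eqref{E:diff} and (i) show that the labels agree.

Suppose $\bar\rho\cong\bar\rho^a$. At $w=0$, every monomial of $Z$ has even total degree in the $\nu_k$ of odd index. Let $l$ be the least odd index with $(m_l,m_l')\ne(0,0)$. If it exists, twist $\rho'$ so that $m_l+m_l'\ne0$. Let $k$ be the least odd index, and $j$ the least even index, at which the two sequences differ, with value $\infty$ if there is none. Suppose they are not both infinite.

In the difference of the two expansions, only two monomials can contribute in lowest order. They are $\nu_j$, of order $jL-1$ in $u^{-1}$, and $\nu_k\nu_l$, of order $(k+l)L-2$. By (i), (ii) and the choice of twist, each makes a nonzero contribution when its indices are finite. Since $L$ is even, the two orders have different parity, so there is no cancellation. This contradiction proves (2).

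Finally we prove (3). If $\bar\rho\not\cong\bar\rho^a$, induction applies to $E^{(r)}$. Let $\bar\rho\cong\bar\rho^a$. We claim that $r\ge2$. If $r=1$, then $r_+,r_-\le1$. Either $\mu$ is one column at a two dimensional $V$, or it involves only characters, at most one for each value of $b$. In the first case $\bar\rho\cong\bar\rho^a$ forces $\rho\cong\rho^a$, and in the second it is impossible. This proves the claim, so $E^\flat_\rho$ determines $E^{(r-1)}$.

Let $l$ be the least odd index with $m_l\ne0$. Every monomial of $\partial_wZ|_{w=0}$ contains some $\nu_k$ with $k$ odd. The lowest order term therefore comes from $\nu_l$, and it is nonzero by (ii).
\end{proof}

\section{Half representations}\label{S:half}

In this section $n\ge4$ is even, $w=0$, and $\rho\cong\rho^{ab}$. Let $Y$ be an intertwiner with $Y^2=1$. It commutes with $\tilde D_n$ and anticommutes with every $a_i$ and $b_i$. By Schur's lemma its transpose is $\pm Y$. Let $\rho^\pm$ be the eigenspaces of $Y$, and put $s^\circ=s_1(1-b_1b_2)/2$.

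Give $s_1$ and $b_1s_1b_1$ the coefficients $(x_1+q)/2$ and $(x_1-q)/2$. The map $\xi\mapsto\xi\pm Y\xi$ identifies $\Pi_1^+\rho$ with $\rho^\pm$, and the pencil of $\tilde D_n$ on $\rho^\pm$ becomes
\begin{equation}\label{E:half}
H^\flat\pm qYs^\circ.
\end{equation}
We use the shape with signs $+,-,+,\dots$, and denote its row lengths by $\gamma_1\ge\delta_1\ge\gamma_2\ge\delta_2\ge\cdots$.

\begin{proposition}\label{P:half}
The derivative of $E^\flat_\rho$ in the direction $Ys^\circ$ is nonzero.
\end{proposition}

We begin with some notation. A \emph{coloring} $\kappa$ assigns a positive integer to each site. Let $\rho^\kappa$ be the space of vectors fixed by the permutations preserving $\kappa$, on which $b_i$ acts as $+1$ for odd colors and $-1$ for even colors. By the definition of the shape, $\rho^\kappa$ is a line if the color classes have sizes $(\gamma_1,\delta_1,\gamma_2,\dots)$. It is zero if their sizes are lexicographically larger. By Young's rule, $S^\lambda$ with $\lambda=(\gamma,\delta)$ occurs exactly once in $\rho$, and it contains these lines.

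Put $l=|\delta|$ and $d=|\gamma|-|\delta|$, an even number. Cut the sites into consecutive intervals $I_1,I_2,I_3$ of lengths $l,d,l$. Define a tableau $t_0$ of $\lambda$ by filling $\delta\subset\gamma$ with $I_1$, the horizontal strip $\gamma/\delta$ with $I_2$, and the second component with $I_3$, each row by row from the top. Define $t$ in the same way, but take the rows of the strip from the bottom. Let $\sigma$ exchange $I_1$ and $I_3$ preserving order, let $\iota$ reverse $I_2$, and put $\mathbf a=\prod_{i\in I_2}a_i$.

\begin{lemma}\label{L:amp}
$\langle Yv_t,\sigma\iota\,\mathbf a\,v_t\rangle\ne0$.
\end{lemma}

\begin{proof}
Put $[\xi,\xi']=\langle\sigma Y\xi,\mathbf a\xi'\rangle$ for vectors of $S^\lambda$ with signs $+$ on $I_1\cup I_2$ and $-$ on $I_3$. We must show that $[v_t,\iota v_t]\ne0$. This pairing is invariant under $S_{I_2}$. On these vectors $S_{I_3}$ acts with type $\delta$, and $\sigma$ exchanges $S_{I_1}$ with $S_{I_3}$. So the pairing sees only the components of type $\delta$ under $S_{I_1}$.

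Let $\kappa$ be the coloring by the rows of $t_0$, with colors $2i-1$ and $2i$ for the rows $\gamma_i$ and $\delta_i$. A vector $\psi$ spanning $\rho^\kappa$ is obtained from the Young vector of the row reading tableau by the permutation taking that tableau to $t_0$. By \eqref{E:young}, $\psi$ is a nonzero multiple of $v_{t_0}$ plus terms with fewer inversions. Among the tableaux in which $I_1$ fills $\delta\subset\gamma$ and $I_2$ fills the strip, $t_0$ has the fewest inversions. Thus $v_{t_0}$ can be replaced in the pairing by a nonzero multiple of $\psi$.

We can pass from $t_0$ to $t$ by transpositions $s_i\in S_{I_2}$, each applied where $\theta_i<0$. Each step acts on the Young vector as a positive multiple of $s_i+|\theta_i|$. Hence $[v_t,\iota v_t]$ is, up to a nonzero factor, a nonnegative combination of the numbers $[\psi,\pi\psi]$, $\pi\in S_{I_2}$. The number $[\psi,\psi]$ does occur, because $\iota$ carries the row coloring of $t$ to $\kappa$. It remains to prove that $[\psi,\pi\psi]=0$ when $\pi$ does not preserve $\kappa$, and that $[\psi,\psi]\ne0$.

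In the first situation, some site $k\in I_2$ has color $2i-1$ in $\kappa$ and a larger color in $\pi\kappa$. Project $a_k\pi\psi$ by $\Pi_k^-$, and symmetrize over the set formed by $k$ and the sites of color $2i$. The result belongs to a coloring with lexicographically larger class sizes, so it is zero. These projections fix $\sigma Y\psi$ and commute with the other factors of $\mathbf a$. Hence $[\psi,\pi\psi]=0$.

For the last claim we use Schur--Weyl duality in the form
\[
\bigl(\rho\otimes(\C^n)^{\otimes n}\bigr)^{S_n}\cong\bigotimes_V\mathbb S_{\mu(V)}(V\otimes\C^n).
\]
The spaces of colorings are the weight spaces for the operators $\Pi^\pm\otimes E_{ii}$. The vector $\psi$ corresponds to the tensor product of highest weight vectors, for the order $(+,1),(-,1),(+,2),\dots$. Consider the commuting operators $N_i=\Pi^-a\Pi^+\otimes E_{ii}$, acting as derivations. They vanish on the factors with $\dim V=1$. On the other factors $N_i$ is a nonzero multiple of the lowering operator $E_{2i,2i-1}$. Since
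\[
\gamma_i-\delta_i=\sum_{\dim V=2}\bigl(\mu_{2i-1}(V)-\mu_{2i}(V)\bigr),
\]
the representation theory of $\mathfrak{sl}_2$ shows that $\prod N_i^{\gamma_i-\delta_i}$ does not annihilate our vector. Thus $\mathbf a\psi$ has nonzero orthogonal projection to $\rho^{\kappa'}$, where $\kappa'$ is obtained by raising each color in $I_2$ by one. That space is a nondegenerate line spanned by $\sigma Y\psi$. So $[\psi,\psi]\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:half}]
Let $Q$ be the irreducible factor of $\det(z-H^\flat)$ with root $E^\flat_\rho$. At $y=0$ this is a root of $\cP^\flat_\lambda$. By Proposition~\ref{P:irr}, $\cP^\flat_\lambda$ divides $Q|_{y=0}$ and occurs only once in $\det(z-H^\flat)|_{y=0}$. If the derivative were zero, $Q$ would divide $\Tr(Ys^\circ\operatorname{adj}(z-H^\flat))$. So it suffices to find one simple eigenvalue, continuing a root of $\cP^\flat_\lambda$, whose eigenvector $\phi=\sum y^j\phi^{(j)}$ satisfies $\langle Y\phi,s^\circ\phi\rangle\ne0$.

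In this proof $\theta_i=\theta_i(t)$. Take real $x_1,\dots,x_n$ with $x_{i+1}/x_i\to0$, and with $x_i\theta_i>0$ for $i<l+d$. Here $x_n$ stands for $y$. The tableau $t$ changes component at most once. So $\theta_1,\dots,\theta_{p-1}$ determine its first $p$ entries among all tableaux starting in the first component.

Consider the part of $H^\flat$ formed from $s_1,\dots,s_{p-1}$, on the sum of all irreducible $B_p$-modules. By induction on $p$ and first order perturbation, it has a simple eigenvalue
\[
z_p=z_{p-1}+x_{p-1}(\theta_{p-1}+o(1)),\qquad z_1=0,
\]
separated from the others by at least a constant times $|x_{p-1}|$. Its spectral projection tends to the projection $P_p\in\C[B_p]$ for the first $p$ entries of $t$. We continue $z_n$, with $\phi^{(0)}=v_t+o(1)$.

A \emph{pattern} is a sign vector $\epsilon$ with $\epsilon_1=+$ and $l+2j$ minus signs, $j\ge0$. Let $\phi_\epsilon$ be the component of $x_n^j\phi^{(j)}$ on which the $b_i$ have these signs. Note that $\phi^{(j)}$ has no component with more minus signs. Let $\epsilon^0$ be the pattern of $t$. A \emph{move} of index $i<n$ replaces $(+,-)$ at the sites $i,i+1$ by $(-,+)$, and has the operator $X_i=s_i$. A move of index $n$ replaces $(+,+)$ at the last two sites by $(-,-)$, and has the operator $X_n=\Pi_{n-1}^-\Pi_n^-s'$.

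Every pattern $\epsilon$ is reached from $\epsilon^0$ by moves. On vectors with signs $\epsilon^0$, the product $A_\epsilon$ of the operators does not depend on the path. To see this, list the plus sites from left to right, followed by the minus sites from right to left. Each move carries the old list to the new one in order, and a move of index $n$ also applies $\Pi^-a$ to the last two plus entries. For the same reason, any path from $\epsilon^0$ to $-\epsilon^0$ acts as $\sigma\iota\mathbf a$ followed by projection to the signs $-\epsilon^0$.

Let $\epsilon\ne\epsilon^0$ have its first minus sign at $p$, so that $2\le p\le l+d$. The eigenvalue equation gives
\begin{equation}\label{E:paths}
\phi_\epsilon=\frac{P_{p-1}+o(1)}{x_{p-1}\theta_{p-1}}\Bigl(\sum_{\epsilon'\xrightarrow{i}\epsilon}x_iX_i\phi_{\epsilon'}+\sum_{\epsilon\xrightarrow{i}\epsilon',\ i<n}x_is_i\phi_{\epsilon'}\Bigr),
\end{equation}
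with sums over moves between patterns. Indeed, the part of $H^\flat|_{y=0}$ preserving $\epsilon$ has no term in $x_{p-1}$, and the first factor is its resolvent at $z_n$.

Give a move of index $i$ into $\epsilon$ the weight $x_i/(x_{p-1}\theta_{p-1})$. This is $o(1)$, since $i\ge p$. Let $M_\epsilon$ be the sum, over paths from $\epsilon^0$ to $\epsilon$, of the products of the weights. All these paths use each index equally often, and the denominators are positive. So all terms of $M_\epsilon$ have the same sign.

In the second sum of \eqref{E:paths} we have $i\ge p-1$, and also $M_{\epsilon'}=o(M_\epsilon)$. For the latter, note that in a path to $\epsilon'$ no move after the last one of index $i$ touches the sites $i,i+1$. Deleting that move gives a path to $\epsilon$. This removes a factor $o(1)$, and it can only move the first minus sign of later patterns to the right.

Rewrite \eqref{E:paths} in the unknowns $\phi_\epsilon/M_\epsilon$. The second sum has coefficients $o(1)$. The first is triangular, with positive scalar coefficients of sum one. Since $P_{p-1}$ fixes $A_\epsilon v_t$, we conclude that
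\[
\phi_\epsilon=M_\epsilon(A_\epsilon v_t+o(1)).
\]

For $\epsilon=(+,-,\epsilon_3,\dots,\epsilon_n)$ put $\epsilon^*=(+,-,-\epsilon_3,\dots,-\epsilon_n)$. Together they have $n=2l+d$ minus signs. Hence the term of degree $d/2$ in $y$ of $\langle Y\phi,s^\circ\phi\rangle$ is
\[
\sum\langle Y\phi_{\epsilon^*},s_1\phi_\epsilon\rangle,
\]
summed over the nonempty set of $\epsilon$ for which both $\epsilon$ and $\epsilon^*$ are patterns. Join a path to $\epsilon$, the move of index $1$, and the negated reverse of a path to $\epsilon^*$. This is a path from $\epsilon^0$ to $-\epsilon^0$. So the sum equals
\[
\sum M_\epsilon M_{\epsilon^*}\bigl(\langle Yv_t,\sigma\iota\,\mathbf a\,v_t\rangle+o(1)\bigr).
\]
The joined paths use each index equally often, so the products $M_\epsilon M_{\epsilon^*}$ have a common sign. By Lemma~\ref{L:amp} the sum is nonzero once the ratios $x_{i+1}/x_i$ are small.
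\end{proof}

\section{The proof of Theorem~\ref{T:main}}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(1) and (3)]
By Section~\ref{S:prelim} it suffices to treat connected affine groups. The case $\tilde G_2$ is Proposition~\ref{P:G2} below.

Let $G=\tilde C_n$, and let $f=\sum c_\rho\chi_\rho$ be null and nonzero. Apply Lemma~\ref{L:select} to the representations with $c_\rho\ne0$. By Theorem~\ref{T:sep}(1), the selected eigenvalue $E_\rho|_{y=0}$ occurs in no other of them. This contradicts \eqref{E:null}.

Now let $G$ be $\tilde B_n$ or $\tilde D_n$, and put $\Omega=\Gamma_n/G$. Conjugation by $a_n$, and also by $b_1$ in type $\tilde D_n$, permutes the Coxeter generators. So a null function is a sum of null eigenfunctions of $\Omega$.

Every irreducible character of $G$ has the form $\Tr(X\rho(\cdot))$, where $\rho$ is an irreducible representation of $\Gamma_n$ and
\[
X\in\operatorname{End}_G(\rho)=\bigoplus_{\omega\in\widehat\Omega}\Hom_{\Gamma_n}(\rho,\rho\otimes\omega).
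\]
Hence an eigenfunction with character $\omega$ can be written as
\begin{equation}\label{E:twisted}
f=\sum c_\rho\Tr(Y_\rho\,\rho(\cdot)),\qquad Y_\rho\colon\rho\xrightarrow{\ \sim\ }\rho\otimes\omega,\quad Y_\rho^2=1.
\end{equation}
We use at most one member of each pair $\{\rho,\rho^a\}$, and omit zero coefficients. In \eqref{E:null}, eigenvectors are now counted with the sign of $Y_\rho$. Suppose $f$ is null and nonzero.

If $G=\tilde B_n$, then by Lemma~\ref{L:select} and Theorem~\ref{T:sep}(2) some $E_\rho|_{w=0}$ occurs in just one term of \eqref{E:twisted}, and there it is simple. This is a contradiction.

Let $G=\tilde D_n$. We may assume that some $\rho$ in \eqref{E:twisted} has $r_+\ge2$ or $r_-\ge2$. Otherwise each $\mu$ consists of at most two partitions, each a single column, and we multiply $f$ by the sign character of $S_n$. This negates all generators and transposes the partitions.

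Suppose $\omega=1$ or $\omega=\sgn_a$. Extend $f$ by zero to $\tilde B_n$. This amounts to multiplying \eqref{E:twisted} by $(1+\sgn_b)/2$, so the extension again has the form \eqref{E:twisted}. Give $s_1$ and $b_1s_1b_1$ the same coefficient $x_1/2$. The resulting pencil $H'$ commutes with $b_1$ and restricts to $H^\flat$ on $\Pi_1^\eta\rho$. Moreover
\[
f(\Pi_1^\eta H'^k)=\tfrac12f(H'^k)=0
\]
for both signs $\eta$. So \eqref{E:null} holds for $H^\flat$, and the versions of Lemma~\ref{L:select} and Theorem~\ref{T:sep}(2) for $E^\flat$ give a contradiction. The case $\omega=\sgn_b$ follows by the automorphism which exchanges $a$ with $b$ and reverses the sites.

Suppose $\omega=\sgn_a\sgn_b$ and $n$ is even. Select $\rho$ by Lemma~\ref{L:select}, with alternating signs. Let $E(q)$ be the eigenvalue on $\rho^+$ continuing $E_\rho^\flat$. Setting $q=0$ and using Theorem~\ref{T:sep}(2), we see that it occurs in no other term of \eqref{E:twisted}. By \eqref{E:half}, the only eigenvalue on $\rho^-$ continuing $E^\flat_\rho$ is $E(-q)$. Proposition~\ref{P:half} gives $E(q)\ne E(-q)$, which contradicts \eqref{E:null}. This completes the proof of (1).

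For odd $n$ we have shown that every null $f$ transforms by $\omega=\sgn_a\sgn_b$. Up to conjugacy, an element $g\in\Gamma_n$ is a product of disjoint cycles, each multiplied by some $d\in I(\infty)$ at one of its sites. Such a factor is inverted by a reversal of the cycle, combined with a reflection inverting $d$ at each of its sites. So $g$ is conjugate to $g^{-1}$ by an element on which $\omega=(-1)^n=-1$, and $f(g)+f(g^{-1})=0$. Taking $f=\chi_{\rho_1}-\chi_{\rho_2}$ gives one implication of (3). The other follows from \eqref{E:dual}.
\end{proof}

\section{The group $\tilde G_2$}\label{S:G2}

\begin{proposition}\label{P:G2}
The group $\tilde G_2$ is rigid.
\end{proposition}

\begin{proof}
Realize $G$ as the symmetry group of a hexagonal lattice $\Lambda$ with basis $\omega_1,\omega_2$, of lengths $1,\sqrt3$ and at an angle of $\pi/6$. There are two kinds of walls, hence two kinds of generators. Walls of the first kind are perpendicular to shortest vectors, and those of the second kind are parallel to them. Let $\ell(g)\in\mathbb N^2$ count the walls of each kind separating the base alcove from its image under $g$. Any word for $g$ has at least this many letters of each kind, with equality for reduced words. Modulo $2$, the function $\ell$ is a homomorphism.

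Elements of infinite order are translations or glide reflections. On the class of the translation by $p\omega_1+q\omega_2$, with $p,q\ge0$, we have
\[
\ell=(4p+6q,\,2p+4q).
\]
A glide reflection $g$ can be conjugated so that $g^2$ is the translation by $k\omega_i$, $k\ge1$. Its linear part exchanges the vectors of some basis of $\Lambda$. So $(i,k)$ determines the class of $g$, and its axis is a wall exactly when $k$ is even. Taking as base an alcove whose closure contains a generic point of the axis, we obtain these values of $\ell$ on the class:
\[
\begin{array}{c|cc}
 & k\text{ odd}&k\text{ even}\\ \hline
i=1&(2k,\,k)&(2k,\,k+1)\\
i=2&(3k,\,2k)&(3k+1,\,2k)
\end{array}
\]
They are minimal in each coordinate, by $\ell(g)\ge\ell(g^2)/2$ and parity. The three families have different parities, and within each family the pair determines the class.

Let $f$ be null. By Theorem~\ref{T:known} it vanishes on the proper parabolic subgroups, hence on all elements of finite order. Let $C$ be a class of infinite order with minimal pair $(i,j)$. The sum of $f$ over all words with $i$ letters of the first kind and $j$ of the second is zero. Some of these words lie in $C$. The others have finite order or lie in classes with a smaller minimal pair. Induction on $i+j$ gives $f(C)=0$.
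\end{proof}

\end{document}
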